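\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\Img}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Free involutions and combinatorics of simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley showed that a centrally symmetric simplicial $n$-polytope has
$g_p\ge\binom np-\binom n{p-1}$ for $p\le n/2$. The same inequalities are
expected for all centrally symmetric $(n-1)$-spheres. Let $\omega$ be the
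largest dimension of a cross-polytope whose boundary is an invariant
subcomplex of the sphere. We prove all of Stanley's inequalities for
homology spheres with $2^\omega\le n+1$. For $2p\le n+1-\omega$ we prove
the stronger inequality $g_p\ge\binom{n+1}p$. It follows that a centrally
symmetric sphere or simplicial polytope with $O(2^n)$ facets has
$\omega\ge(1-o(1))\sqrt{n\ln n}$. The proofs use the action of the
involution on a Koszul complex of the face ring in characteristic two.
The case of arbitrary $\omega$ is not settled.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the restrictions that a free group action imposes on
the face numbers of a triangulated sphere.

Buchstaber and Panov~\cite{BP} attach to a simple polytope $P^n$ a
manifold $\mathcal Z_P$ with a torus action. They describe its cohomology,
and that of its quotients, by Koszul complexes of the face ring. At the
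end of their paper they restate some inequalities for face numbers in this
language and ask for topological proofs. One reason to want such proofs is
that they need no convexity, and so may apply to all triangulated spheres.

For McMullen's inequalities, proved for polytopes in~\cite{St1}, convexity
has since been removed by Adiprasito~\cite{Ad} and by Papadakis and
Petrotou~\cite{PP}; see also~\cite{APP1},~\cite{KX}. Less is known in the
presence of a symmetry. B\'ar\'any and Lov\'asz~\cite{BL} proved that a
centrally symmetric simplicial $n$-polytope has at least $2^n$ facets.
Stanley~\cite{St2} refined this to
\begin{equation}
\label{stanley}
  g_p\ge\binom np-\binom n{p-1},\qquad 1\le p\le n/2,
\end{equation}
with equalities for the cross-polytope. His proof uses an invariant
Lefschetz element, which comes from convexity. The generic Lefschetz
elements available for spheres are not invariant. The extension
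of~(\ref{stanley}) to centrally symmetric spheres is discussed
in~\cite{KNNZ} and~\cite{No}. Cruickshank, Jackson and
Tanigawa~\cite{CJT} proved it for $p=2$.

We treat all degrees $p$, for spheres containing no large cross-polytope.
Let $K$ be a centrally symmetric homology sphere of dimension $n-1$. Let
$\omega(K)$ be the largest number of antipodal pairs of vertices that span
the boundary of a cross-polytope in $K$. Our main result is
Theorem~\ref{main}, which bounds each $g_p(K)$ in terms of $\omega(K)$. It
has three consequences.
\begin{enumerate}
\item If $2^{\omega(K)}\le n+1$, then all inequalities~(\ref{stanley})
hold (Corollary~\ref{cor1}).
\item If $2p\le n+1-\omega(K)$, then $g_p(K)\ge\binom{n+1}p$
(Corollary~\ref{cor2}). This exceeds the right-hand side
of~(\ref{stanley}) by the factor $(n+1)/(n+1-2p)$. It is best possible
when $n$ is even and $p\le(n+2)/4$.
\item If $K$ has $O(2^n)$ facets, then
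$\omega(K)\ge(1-o(1))\sqrt{n\ln n}$ (Corollary~\ref{cor3}).
\end{enumerate}
The last two statements go beyond~(\ref{stanley}) already for polytopes.
These results fall short of a full solution: we do not
prove~(\ref{stanley}) for spheres with large $\omega(K)$.

The closest earlier case is the one where antipodal vertices have no common
neighbour. Then $\omega(K)=1$ and the quotient by the involution is a
simplicial complex, so one can apply to it the theory of face rings of
manifolds (Novik and Swartz~\cite{NS}, together with~\cite{APP1}). When
$\omega(K)\ge2$ the quotient has multiple edges, and that theory does not
apply.

We work in characteristic two with the Koszul complex on $n+1$ linear
forms. Some of the forms are invariant, and the others are interchanged in
$j$ pairs. The number $j$ controls two competing effects. Increasing it
makes the Koszul complex exact under weaker assumptions on $\omega(K)$
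(section~2). It also decreases the Tate cohomology of the complex, which
is the source of our lower bound (section~3). In section~4 we balance the
two. The argument of section~2 adapts the anisotropy method
of~\cite{PP},~\cite{APP1},~\cite{KX} to forms that are not generic. In
particular, Lemma~\ref{frob} is a version of the Parseval--Rayleigh
identity of~\cite{APP2}, and we claim no novelty for it. The counting in
section~3 is the usual one of Smith theory. It replaces the character
computation in~\cite{St2}.

\section{Main constructions and definitions}

\subsection{Homology spheres and their face rings.}

By a {\it homology sphere} we mean a pure finite simplicial complex $K$ of
dimension $n-1$ in which the link of each face $\tau$, including the empty
face, has the $\F_2$-homology of $S^{n-1-|\tau|}$. Its $h$-vector is given by
$$
  \sum_{i=0}^nh_it^i=\sum_{\tau\in K}t^{|\tau|}(1-t)^{n-|\tau|}
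$$
and satisfies $h_i=h_{n-i}$. We put $g_0=1$ and $g_p=h_p-h_{p-1}$.

Let $k$ be a field of characteristic two. The {\it face ring} $R=k(K)$ has
one generator $x_v$ of degree one for each vertex $v$. A monomial vanishes
in $R$ when its support is not a face. Let $H=H^n_{\mathfrak m}(R)$ be the
top local cohomology module with respect to the ideal generated by the
$x_v$. Both $R$ and $H$ are multigraded by exponent vectors. An integer
subscript refers to the total degree.

We use the following standard facts (see~\cite[Chapters II, III]{St3}
and~\cite[Chapters 3, 5]{BH}).

\begin{proposition}
\label{facts}
Let $K$ be a homology sphere of dimension $n-1$.
\begin{enumerate}
\item Suppose that the restrictions of linear forms
$\theta_1,\ldots,\theta_n$ to each facet are linearly independent. Then
these forms are a regular sequence in $R$. The algebra
$A=R/(\theta_1,\ldots,\theta_n)$ is spanned by square-free monomials, and
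$\dim_kA_i=h_i$.
\item The map $u\mapsto[u/\theta_1\cdots\theta_n]$ identifies $A$ with the
submodule of $H$ annihilated by $\theta_1,\ldots,\theta_n$.
\item The module $H$ is concentrated in multidegrees with non-positive
entries. The multidegree-zero part of the \v Cech complex on the $x_v$ is
the augmented cochain complex of $K$. Thus $H_0=\tilde H^{n-1}(K;k)$.
\item For each $q\ge0$ the multiplication $R_q\times H_{-q}\to H_0$ is a
perfect pairing.
\end{enumerate}
\end{proposition}

Evaluation on the mod~$2$ fundamental class defines an isomorphism
$\tr:H_0\to k$.

\subsection{Centrally symmetric spheres.}

A complex $K$ is {\it centrally symmetric} if it carries a simplicial
involution $\sigma:v\mapsto-v$ that fixes no non-empty face. In particular,
$x_vx_{-v}=0$ in $R$. The sets $\{v,-v\}$ are called {\it antipodal pairs}.

\begin{definition}
A set $T$ of antipodal pairs is {\it octahedral} if every choice of one
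vertex from each pair of $T$ is a face of $K$. We denote by $\omega(K)$ the
largest cardinality of an octahedral set.
\end{definition}

An octahedral set spans the boundary of a $|T|$-dimensional
cross-polytope. Hence $1\le\omega(K)\le n$.

\begin{example}
For a hexagon $\omega=1$. For a join, $\omega(K*L)=\omega(K)+\omega(L)$.

Now let $n\ge4$. Form the connected sum $K'$ of $K$ with two copies of an
arbitrary homology sphere $L$ of the same dimension, along two antipodal
facets. A new vertex has no common neighbour with its antipode, so
$\omega(K')\le\omega(K)$. If $L$ is not simply connected, then $K'$ is not
the boundary of a polytope.
\end{example}

\subsection{An equivariant Koszul complex.}
\label{setup}

From now on $K$ is a centrally symmetric homology sphere of dimension
$n-1$. Fix integers $p$ and $j$ with $1\le p\le n/2$ and $0\le j\le p$.
Put
$$
  q=n+1-p,\qquad s=q-p=n+1-2p\ge1.
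$$
For an antipodal pair $P=\{v,-v\}$ we write $y_P=y_v=x_v+x_{-v}$.

Let $k$ be the field of rational functions over $\F_2$ in independent
{\it parameters} $a_{i,P}$ and $b_{l,v}$. Here $1\le i\le n+1-2j$,
$1\le l\le j$, $P$ runs over the antipodal pairs, and $v$ runs over the
vertices. Consider the $n+1$ linear forms
\begin{equation}
\label{forms}
  \alpha_i=\sum_Pa_{i,P}\,y_P,\qquad
  \beta_l=\sum_vb_{l,v}\,x_v,\qquad
  \bar\beta_l=\sum_vb_{l,v}\,x_{-v}.
\end{equation}
The involution $\sigma$ acts on $R$ by $k$-algebra automorphisms. It fixes
each $\alpha_i$ and interchanges $\beta_l$ with $\bar\beta_l$. We list the
forms~(\ref{forms}) as $\theta_0,\ldots,\theta_n$.

A facet contains no antipodal pair. Therefore the coefficients of
$\theta_1,\ldots,\theta_n$ at its vertices are pairwise distinct
parameters, and Proposition~\ref{facts} applies to these $n$ forms.

Let $U$ be the vector space with basis $u_0,\ldots,u_n$, where $\sigma$
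permutes the $u_i$ in the same way as the $\theta_i$. The Koszul complex
$$
  \bigl[R\otimes\Lambda U,\,d\bigr],\qquad du_i=\theta_i,\quad dx_v=0,
$$
is then a complex of $k[\Z/2]$-modules. Put
$M=R/(\theta_0,\ldots,\theta_n)=A/\theta_0A$. The part of internal degree
$p$, augmented by $M_p$, is
\begin{equation}
\label{koszul}
  0\to\Lambda^pU\to R_1\otimes\Lambda^{p-1}U\to\cdots\to
  R_{p-1}\otimes U\to R_p\to M_p\to0.
\end{equation}

\begin{lemma}
\label{exact}
If $\theta_0:A_{p-1}\to A_p$ is injective, then~{\rm(\ref{koszul})} is
exact and $\dim_kM_p=g_p$.
\end{lemma}
\begin{proof}
The sequence $\theta_1,\ldots,\theta_n$ is regular, so the Koszul homology
is that of the single element $\theta_0$ acting on $A$. In internal degree
$p$ it consists of the kernel and the cokernel of
$\theta_0:A_{p-1}\to A_p$. Under our assumption the kernel vanishes and
the cokernel has dimension $h_p-h_{p-1}$.
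\end{proof}

\section{The Frobenius map and exactness of the Koszul complex}

\subsection{A quadratic relation.}

Suppose that $u\in A_{p-1}$ and $\theta_0u=0$. The class
$$
  \xi=[u/\theta_1\cdots\theta_n]\in H_{-q}
$$
is annihilated by all of $\theta_0,\ldots,\theta_n$.

Squaring in $R$ induces the Frobenius map $F:H\to H$. It is additive,
doubles multidegrees, and satisfies $F(r\eta)=r^2F(\eta)$. On the cochain
complex of $K$ it squares the coefficients. Hence $\tr F(\eta)=(\tr\eta)^2$
for $\eta\in H_0$. We define two $k$-linear functionals:
$$
  \Phi(r)=\tr(r\xi),\quad r\in R_q;\qquad
  \Psi(f)=\tr\bigl(fF(\xi)\bigr),\quad f\in R_{2q}.
$$
Let $k^2\subset k$ be the subfield of squares.

\begin{lemma}
\label{frob}
The following statements hold.
\begin{enumerate}
\item $\Psi(r^2)=\Phi(r)^2$ for $r\in R_q$.
\item If $f\in R_{2q}$ has coefficients in $\F_2$, then $\Psi(f)\in k^2$.
\item $\Psi(\mu\,\theta_0\theta_1\cdots\theta_n)=0$ for $\mu\in R_s$.
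\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we have $\Psi(r^2)=\tr F(r\xi)=\Phi(r)^2$.

For (2), it suffices to consider a monomial $f$. If $f$ is the square of a
monomial, we apply~(1). Otherwise one of its exponents is odd. Since $F$
is additive, all multihomogeneous components of $F(\xi)$ have even
multidegrees. So $fF(\xi)$ has no component of multidegree zero, and
$\Psi(f)=0$.

For (3), note that $s+n+1=2q$. We have
$F(\xi)=[u^2/\theta_1^2\cdots\theta_n^2]$, where $u$ now denotes a
representative in $R$. Hence $\theta_1\cdots\theta_nF(\xi)=u\xi$, and this
class is annihilated by $\theta_0$.
\end{proof}

\subsection{Linear relations and octahedral sets.}

The next lemma shows what the interchanged forms contribute. Each pair
$\beta_l,\bar\beta_l$ allows us to distinguish one more vertex from its
antipode.

\begin{lemma}
\label{linear}
Let $w_1,\ldots,w_{s+j}$ be vertices from distinct antipodal pairs, and let
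$P_1,\ldots,P_{p-j}$ be further distinct antipodal pairs. Then
$$
  \Phi\bigl(x_{w_1}\cdots x_{w_{s+j}}\,y_{P_1}\cdots y_{P_{p-j}}\bigr)=0.
$$
\end{lemma}
\begin{proof}
Put $\mu=x_{w_1}\cdots x_{w_s}$ and expand
$$
  \mu\,\theta_0\cdots\theta_n=\sum_\pi\pi f_\pi.
$$
Here $\pi$ runs over monomials in the parameters, and $f_\pi\in R_{2q}$ has
coefficients in $\F_2$.

Each parameter $a_{i,P}$ occurs in only one of the forms. The coefficient
of $b_{l,v}^2$ in $\beta_l\bar\beta_l$ is $x_vx_{-v}=0$. So only
square-free monomials $\pi$ occur in the sum. These are linearly
independent over $k^2$. By parts (2) and (3) of Lemma~\ref{frob}, it
follows that
\begin{equation}
\label{each}
  \Psi(f_\pi)=0\quad\text{for every }\pi.
\end{equation}

The coefficient of $a_{i,P}$ in $\alpha_i$ is $y_P$. If $v$ and $w$ lie in
distinct antipodal pairs, the coefficient of $b_{l,v}b_{l,-w}$ in
$\beta_l\bar\beta_l$ is
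$$
  z_{v,w}=x_vx_w+x_{-v}x_{-w}.
$$
Thus the product of $\mu$ with any $n+1-2j$ factors $y$ and any $j$
factors $z$ is one of the $f_\pi$. We take
$$
  f=\mu\cdot y_{w_1}\cdots y_{w_{s-1}}\cdot
  \prod_{i=s}^{s+j-1}z_{w_i,w_{i+1}}\cdot y_{w_{s+j}}\cdot
  y_{P_1}^2\cdots y_{P_{p-j}}^2.
$$
The number of factors $y$ is $s+2(p-j)=n+1-2j$, as required. In $R$ we
have
$$
  x_vy_v=x_v^2,\qquad x_vz_{v,w}=x_v^2x_w.
$$
Applying the second identity successively along $w_s,\ldots,w_{s+j}$, and
then the first, we obtain
$$
  f=\bigl(x_{w_1}\cdots x_{w_{s+j}}\,y_{P_1}\cdots y_{P_{p-j}}\bigr)^2.
$$
The assertion now follows from~(\ref{each}) and Lemma~\ref{frob}(1).
\end{proof}

\begin{theorem}
\label{inj}
Suppose that $\omega(K)\le s+j$ or that $j=p$. Then the map
$\theta_0:A_{p-1}\to A_p$ is injective.
\end{theorem}
\begin{proof}
Let $u\ne0$ lie in the kernel. By parts (2) and (4) of
Proposition~\ref{facts}, the functional $\Phi$ is non-zero. It factors
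through $A_q$, so it is non-zero on some square-free monomial. The support
of this monomial is a face, and its vertices belong to a set $I$ of $q$
distinct antipodal pairs.

For $J\subseteq I$ and a choice $w=(w_P)$ of one vertex from each
$P\in I\setminus J$, put
$$
  \varphi(J,w)=
  \Phi\Bigl(\prod_{P\in J}y_P\prod_{P\in I\setminus J}x_{w_P}\Bigr).
$$
Some $\varphi(\varnothing,w)$ is non-zero. Take $J$ of the largest
cardinality such that $\varphi(J,w)\ne0$ for some $w$.

Suppose that $|J|\ge p-j$. Expanding all but $p-j$ of the factors $y_P$,
we write $\varphi(J,w)$ as a sum of terms that vanish by
Lemma~\ref{linear}. Therefore
$$
  |J|\le p-j-1.
$$
This is already a contradiction when $j=p$.

Now replace one vertex $w_P$ by $-w_P$. The old and new values of
$\varphi(J,\cdot)$ add up to a value of $\varphi(J\cup\{P\},\cdot)$, which
is zero by the choice of $J$. So $\varphi(J,w)$ does not depend on $w$,
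and it is non-zero for every $w$. In particular,
$\prod_{P\in I\setminus J}x_{w_P}\ne0$ in $R$ for every $w$. This says
that $I\setminus J$ is octahedral. Hence
$$
  \omega(K)\ge q-(p-j-1)=s+j+1,
$$
contrary to the assumption.
\end{proof}

\section{Calculation of the Tate cohomology}

Let $X$ be a finite-dimensional $k[\Z/2]$-module. Then $(1+\sigma)^2=0$ on
$X$, and the {\it Tate cohomology} of $X$ is
$$
  \hat H(X)=\Ker(1+\sigma)/\Img(1+\sigma).
$$
If $\sigma$ permutes a basis of $X$, then $\dim_k\hat H(X)$ is the number
of fixed basis vectors. A short exact sequence $0\to X'\to X\to X''\to0$
gives a periodic long exact sequence in $\hat H$. In particular, if
$\hat H(X)=0$, then $\hat H(X')\cong\hat H(X'')$.

\begin{definition}
We denote by $c(n,p,j)$ the coefficient of $t^p$ in
$$
  (1+t)^{n+1-2j}(1+t^2)^j.
$$
Equivalently, it is the number of $p$-element subsets of an
$(n+1)$-element set that are preserved by a given product of $j$ disjoint
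transpositions.
\end{definition}

\begin{proposition}
\label{tate}
If the complex~{\rm(\ref{koszul})} is exact, then
$\dim_k\hat H(M_p)=c(n,p,j)$.
\end{proposition}
\begin{proof}
Since the characteristic is two, $\sigma$ permutes the monomial basis of
each $R_i\otimes\Lambda^{p-i}U$. For $i\ge1$ it fixes no basis vector,
because it fixes no non-empty face. So all terms of~(\ref{koszul}) between
$\Lambda^pU$ and $M_p$ have zero Tate cohomology. Splitting the complex
into short exact sequences, we get
$\hat H(M_p)\cong\hat H(\Lambda^pU)$. The fixed basis vectors of
$\Lambda^pU$ correspond to the invariant $p$-element subsets of
$\{u_0,\ldots,u_n\}$.
\end{proof}

\begin{lemma}
\label{estimate}
We have
$$
  c(n,p,j)\ge\frac{n+1-2j}{2^j(n+1)}\binom{n+1}p.
$$
\end{lemma}
\begin{proof}
Choose a $p$-element subset uniformly at random, and inspect the $j$
transposed pairs one after another. Suppose that $N$ elements have not yet
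been inspected and that $e$ of them belong to the subset. The conditional
probability that the subset contains exactly one element of the next pair
is
$$
  \frac{2e(N-e)}{N(N-1)}\le\frac N{2(N-1)}.
$$
So it contains both elements or neither with probability at least
$\frac{N-2}{2N}$. The product of these bounds over
$N=n+1,\,n-1,\ldots,\,n+3-2j$ equals $\frac{n+1-2j}{2^j(n+1)}$.
\end{proof}

\section{The Koszul complex and face numbers of symmetric spheres}

\subsection{Lower bounds for the $g$-vector.}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $K$ be a centrally symmetric homology sphere of dimension $n-1$, and
let $1\le p\le n/2$ and $0\le j\le p$. Suppose that
$\omega(K)\le n+1-2p+j$ or that $j=p$. Then
$$
  g_p(K)\ge c(n,p,j).
$$
\end{theorem}
\begin{proof}
Use the forms of subsection~\ref{setup}. By Theorem~\ref{inj} and
Lemma~\ref{exact}, the complex~(\ref{koszul}) is exact and
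$g_p=\dim_kM_p$. The space $\hat H(M_p)$ is a subquotient of $M_p$, and
its dimension is $c(n,p,j)$ by Proposition~\ref{tate}.
\end{proof}

To compare this with~(\ref{stanley}), we use the identity
\begin{equation}
\label{ballot}
  \binom np-\binom n{p-1}=\frac{n+1-2p}{n+1}\binom{n+1}p.
\end{equation}

\begin{corollary}
\label{cor1}
If $2^{\omega(K)}\le n+1$, then
$$
  g_p(K)\ge\binom np-\binom n{p-1}\qquad\text{for all }1\le p\le n/2.
$$
\end{corollary}
\begin{proof}
Write $\omega=\omega(K)$ and $s=n+1-2p$, and put $j=\max(0,\omega-s)$. We
have $2\omega\le2^\omega\le n+1$, so $\omega\le n+1-p$ and $j\le p$. By
Theorem~\ref{main}, Lemma~\ref{estimate} and~(\ref{ballot}), it suffices
to check that
$$
  2^js+2j\le n+1.
$$
This is clear for $j=0$. For $j>0$ we have $j=\omega-s$. The inequality
$s\le2^{s-1}$ gives $2^js\le2^{\omega-1}$. Also
$2j\le2(\omega-1)\le2^{\omega-1}$. The sum is at most
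$2^\omega\le n+1$.
\end{proof}

Taking $j=0$ in Theorem~\ref{main}, we obtain the following.

\begin{corollary}
\label{cor2}
If $2p\le n+1-\omega(K)$, then $g_p(K)\ge\binom{n+1}p$. Equivalently, if
$g_p(K)<\binom{n+1}p$ for some $p\le n/2$, then $K$ contains the boundary
of an $(n+2-2p)$-dimensional cross-polytope as an invariant
subcomplex.\qed
\end{corollary}

\begin{example}
\label{section}
Let $n$ be even, and let $P^n$ be the section of the cube $[-1,1]^{n+1}$
by the hyperplane on which the coordinates sum to zero. This hyperplane
contains no vertex of the cube, so $P^n$ is simple. Let $K$ be the dual
sphere.

Setting $a$ coordinates equal to $1$ and $b$ others equal to $-1$ defines
a non-empty face of $P^n$ exactly when $a\le n/2$ and $b\le n/2$. Hence
$\omega(K)=n/2$, and every set of at most $n/2$ antipodal pairs is
octahedral. So the Hilbert series of $k(K)$ agrees with
$\bigl(\frac{1+t}{1-t}\bigr)^{n+1}$ up to degree $n/2$. Multiplying by
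$(1-t)^{n+1}$, we find
$$
  g_p(K)=\binom{n+1}p,\qquad p\le n/2.
$$
The assumption of Corollary~\ref{cor2} holds here for $p\le(n+2)/4$, so
the bound cannot be improved in that range.
\end{example}

\subsection{Spheres with few facets.}

The next statement shows that the B\'ar\'any--Lov\'asz bound $2^n$ can be
approached within a constant factor only in the presence of a large
cross-polytope.

\begin{corollary}
\label{cor3}
Let $K$ be a centrally symmetric homology sphere of dimension $n-1$, and
put $e=\lfloor(n+1-\omega(K))/2\rfloor$. Then the number of facets of $K$
satisfies
$$
  f_{n-1}(K)\ge(n+1)\binom ne.
$$
In particular, if $f_{n-1}(K)\le C\cdot2^n$ for a fixed constant $C$, then
$\omega(K)\ge(1-o(1))\sqrt{n\ln n}$ as $n\to\infty$.
\end{corollary}
\begin{proof}
The symmetry of the $h$-vector gives
$$
  f_{n-1}=\sum_{i=0}^nh_i=\sum_{0\le p\le n/2}(n+1-2p)\,g_p.
$$
All $g_p$ in this sum are non-negative, by the case $j=p$ of
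Theorem~\ref{main}. We keep the terms with $p\le e$; note that
$e\le n/2$. By Corollary~\ref{cor2} and~(\ref{ballot}),
$$
  f_{n-1}\ge(n+1)\sum_{p=0}^e\left(\binom np-\binom n{p-1}\right)
  =(n+1)\binom ne.
$$
If $\omega=\omega(K)\le\sqrt{n\ln n}$, Stirling's formula shows that the
right-hand side equals
$$
  (1+o(1))\sqrt{2n/\pi}\;2^n\exp(-\omega^2/2n).
$$
This is at most $C\cdot2^n$ only if $\omega^2\ge n\ln n-O(n)$.
\end{proof}

\begin{remark}
The logarithm in Corollary~\ref{cor1} comes from the middle degrees. There
the number $c(n,p,0)=\binom{n+1}p$ exceeds Stanley's bound by a factor of
order $n$, and each interchanged pair of forms costs a factor of about
two. For the cross-polytope itself, $g_p<c(n,p,0)$, so the
complex~(\ref{koszul}) with $j=0$ is not exact. A proof of~(\ref{stanley})
for all spheres along these lines would have to control the homology of
this complex when it does not vanish. We leave this open.
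\end{remark}

\end{document}
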